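\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cint}{\frac{1}{2\pi i}\oint}

\begin{document}
\title{A short proof of Wahl's Taylor bounds\\ for eigenvalues and eigenprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wahl bounded the Taylor remainders of a simple eigenvalue and its eigenprojection under a smallness condition in which the perturbation is weighted by the reduced resolvent. We give a short, self-contained proof of both bounds, under the same condition and with slightly smaller constants. The proof compares the perturbed operator with its own block-diagonal part. One application of the resolvent identity gives the bound for the eigenprojection, and two give the bound for the eigenvalue.
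\end{abstract}

\section{Introduction}

Power series for perturbed eigenvalues and eigenprojections are a basic tool of operator theory; see Kato \cite{K95}. To use them in statistics or numerical analysis, one needs to know the error made by stopping after finitely many terms.

Let $\Sigma$ and $\hat\Sigma=\Sigma+E$ be compact self-adjoint operators, and let $\lambda_j$ be a simple eigenvalue of $\Sigma$ with eigenprojection $P_j$, spectral gap $g_j$ and reduced resolvent $R_j$. The classical error bounds require $\|E\|_\infty<g_j/2$. Wahl \cite{W19} proved bounds of every order under the condition
\begin{equation}\label{EqCond}
\delta_j:=\big\|(|R_j|^{1/2}+g_j^{-1/2}P_j)E(|R_j|^{1/2}+g_j^{-1/2}P_j)\big\|_\infty<1/2,
\end{equation}
which is much weaker for many random perturbations. His bound for the eigenprojection is proportional to $\|P_jE|R_j|^{1/2}\|_2$, and his bound for the eigenvalue to the square of this quantity.

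The proof in \cite{W19} rests on an exact formula for the remainder, obtained by induction. This formula is an infinite sum of operator products. They are counted and estimated case by case, using an eigenvalue separation lemma derived from \cite{JW18} and a contraction inequality for the perturbed eigenvector. Appendix A.2 of \cite{W19} gives a shorter argument by contour integration. That argument still uses the separation lemma, it loses the factor $\|P_jE|R_j|^{1/2}\|_2$, and its constant for the eigenvalue depends on the dimension.

In this note we show that contour integration gives the full result once the reference operator is changed. Write $E=E_0+E_1$, where $E_0$ is block diagonal and $E_1$ is off-diagonal with respect to $P_j$. Adding $E_0$ to $\Sigma$ leaves $P_j$ unchanged and moves $\lambda_j$ by exactly the linear term of its series. We may therefore compare $\hat\Sigma$ with $\Sigma+E_0$ instead of $\Sigma$. The resolvent identity then produces a factor $E_1$, whose weighted norm is the quantity that was lost. For the eigenvalue, the term linear in $E_1$ has trace zero, so the factor appears twice. What remains is to sum geometric series. None of the auxiliary results listed above is needed.

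The tools are known. The contour method goes back to Sz.-Nagy and Kato; see \cite[Chapter II]{K95}. Mas and Ruymgaart \cite{MR15} combined it with a normalization of the resolvent. The factorization of the resolvent used below is taken from \cite[Appendix A.2]{W19}, the closest earlier argument that we know. Viewing an operator as an off-diagonal perturbation of its block-diagonal part is familiar from residual bounds; see Stewart \cite{S73} and Mathias \cite{M98}. Our contribution is the observation that this splitting, made inside the weighted contour integral, yields Wahl's bounds of all orders. In later work, Jirak and Wahl \cite{JW22} and Bae and Polonik \cite{BP26} give weighted first-order expansions for groups of eigenvalues, and Stankewitz and Wahl \cite{SW26} extend the series to multiple eigenvalues. All references to \cite{W19} are to the 2019 text. We have not examined the proofs in \cite{SW26}, nor the 2026 paper on simple eigenvalues cited there.

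\subsection*{Further notation}
We work in the setting of \cite{W19}. The Hilbert space $\mathcal H$ is separable, and $\Sigma$ and $\hat\Sigma$ are assumed to be positive if $\dim\mathcal H=\infty$. We write
\[
\Sigma=\sum_{k\ge1}\lambda_kP_k,\qquad \hat\Sigma=\sum_{k\ge1}\hat\lambda_k\hat P_k,
\]
with non-increasing eigenvalues and with $P_k=u_k\otimes u_k$ and $\hat P_k=\hat u_k\otimes\hat u_k$ for orthonormal bases $(u_k)$ and $(\hat u_k)$. Here $(u\otimes v)x=\langle v,x\rangle u$. We fix an index $j$ with $g_j=\min_{k\ne j}|\lambda_k-\lambda_j|>0$ and put
\[
R_j=\sum_{k\neq j}\frac{P_k}{\lambda_k-\lambda_j},\qquad R_j^{-1}:=\Sigma-\lambda_jI .
\]
The operator norm is $\|\cdot\|_\infty$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

\section{Main results and a consequence}
\subsection{The remainder bounds}
Let $R_j^{(0)}=-P_j$ and $R_j^{(k)}=R_j^k$ for $k\ge1$. The coefficients of the two series are $\lambda_j^{(0)}=\lambda_j$ and
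\begin{align}
P_j^{(n)}&=(-1)^{n+1}\sum_{\substack{k_1,\dots,k_{n+1}\ge0\\k_1+\dots+k_{n+1}=n}}R_j^{(k_1)}ER_j^{(k_2)}\cdots ER_j^{(k_{n+1})},&&n\ge0,\label{EqDefP}\\
\lambda_j^{(n)}&=\tr(P_j^{(n-1)}E)+\tr(P_j^{(n)}R_j^{-1}),&&n\ge1.\label{EqDefL}
\end{align}
Besides $\delta_j$ from \eqref{EqCond}, the bounds involve
\[
\delta_j'=\max\big(\||R_j|^{1/2}E|R_j|^{1/2}\|_\infty,\ g_j^{-1/2}\||R_j|^{1/2}EP_j\|_2,\ g_j^{-1}\|P_jEP_j\|_2\big).
\]
The next two statements are Theorems 1 and 2 of \cite{W19}.

\begin{thm}[Wahl]\label{ThmP}
If $\delta_j<1/2$, then for all $p\ge1$,
\[
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_2\le 4g_j^{-1/2}\|P_jE|R_j|^{1/2}\|_2\frac{(4\delta_j')^{p-1}}{(1-2\delta_j)^2}.
\]
\end{thm}

\begin{thm}[Wahl]\label{ThmL}
If $\delta_j<1/2$, then for all $p\ge2$,
\[
\Big|\hat\lambda_j-\sum_{n=0}^{p-1}\lambda_j^{(n)}\Big|\le 12\|P_jE|R_j|^{1/2}\|_2^2\frac{(4\delta_j')^{p-2}}{(1-2\delta_j)^3}.
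\]
\end{thm}

\begin{remark}
Our proof gives $\sqrt{32/3}$ and $32/3$ in place of $4$ and $12$. The appendix, which is not used in this proof, sharpens Theorem \ref{ThmL} to a bound with optimal dependence on $p$ and $\delta_j$.
\end{remark}

\subsection{Convergence of the series}
The same estimates show that both series converge whenever \eqref{EqCond} holds; compare Corollary 1 and Appendix A.2 of \cite{W19}.

\begin{corollary}\label{CorSeries}
If $\delta_j<1/2$, then $\hat P_j=\sum_{n\ge0}P_j^{(n)}$ and $\hat\lambda_j=\sum_{n\ge0}\lambda_j^{(n)}$. Both series converge absolutely, the first in Hilbert--Schmidt norm.
\end{corollary}

\section{Proof of the main results}\label{SecProof}
We complexify $\mathcal H$ if it is real. Dividing $\Sigma$ and $\hat\Sigma$ by $g_j$, we may assume that $g_j=1$. We drop the index from $u_j,P_j,R_j,\delta_j,\delta_j'$ and suppose throughout that $\delta<1/2$. Put
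\[
Q=I-P,\qquad H=\Sigma-\lambda_jI,\qquad W=|R|^{1/2}+P.
\]
Then $\|W\|_\infty\le1$, and $W$ has a bounded inverse because $\Sigma$ is bounded. Split $E$ into $E_0=PEP+QEQ$ and $E_1=PEQ+QEP$, and let
\[
A=WEW,\qquad A_0=WE_0W,\qquad A_1=WE_1W=u\otimes b+b\otimes u,
\]
where $b=|R|^{1/2}Eu$ is orthogonal to $u$. We also write
\[
a=\langle u,Eu\rangle,\qquad \beta=\|b\|=\|PE|R|^{1/2}\|_2 .
\]
The three numbers in the definition of $\delta'$ are the operator norms of $QAQ$, $QAP$ and $PAP$. Since $\delta=\|A\|_\infty$ and $A=A_0+A_1$, it follows that
\begin{equation}\label{EqDelta}
\|A_0\|_\infty\le\delta',\qquad \|A_1\|_\infty\le\delta',\qquad \delta'\le\delta\le2\delta'.
\end{equation}
The variable $z$ always lies on the positively oriented circle $|z|=1/2$, and $\M$ denotes the mean over this circle. Thus $\|\cint f\,dz\|\le\frac12\M\|f\|$ in any norm.

\subsection{Preliminary lemmas}
The numbers $\mu_k=\lambda_k-\lambda_j$ satisfy $|\mu_k|\ge1$ for $k\ne j$, and the unperturbed resolvent factors as
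\begin{equation}\label{EqD}
(z-H)^{-1}=WDW,\qquad D=D(z)=\frac1zP-\sum_{k\ne j}\frac{\sign\mu_k}{1-z/\mu_k}P_k .
\end{equation}

\begin{lemma}\label{LemD}
We have $\|D\|_\infty\le2$, as well as
\[
\M\|DA_1D\|_2^2\le\frac{32}{3}\beta^2,\qquad \M\big(\|DA_1\|_2\|A_1D\|_2\big)\le\frac{16}{3}\beta^2 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $|z|=1/2$ and $|z/\mu_k|\le1/2$. Parseval's identity gives $\M|1-z/\mu_k|^{-2}=\sum_{n\ge0}(2\mu_k)^{-2n}\le4/3$, and so $\M\|Db\|^2\le\frac43\beta^2$. Since $D$ is normal, $Du=u/z$ and $b\perp u$, we have
\[
\|DA_1D\|_2^2=8\|Db\|^2,\qquad \|DA_1\|_2^2=\|A_1D\|_2^2=4\beta^2+\|Db\|^2 .
\]
Now take means.
\end{proof}

For $t\in[0,1]$, let $\lambda(t)$ be the $j$-th largest eigenvalue of $\Sigma+tE$. We compare the two resolvents
\[
G_t=(z-H-tE)^{-1},\qquad F_t=(z-H-tE_0)^{-1}.
\]

\begin{lemma}\label{LemContour}
For $t\in[0,1]$, both resolvents exist on the circle, and
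\begin{equation}\label{EqNeumann}
G_t=\sum_{n\ge0}t^nW(DA)^nDW,\qquad F_t=\sum_{n\ge0}t^nW(DA_0)^nDW .
\end{equation}
The eigenvalue $\lambda(t)$ is simple, and its eigenprojection is $P(t)=\sum_{n\ge0}t^nP_j^{(n)}$, with convergence in operator norm. Moreover,
\begin{align}
P(t)-P&=\cint(G_t-F_t)\,dz,\label{EqCP}\\
\lambda(t)-\lambda_j-ta&=\cint z\tr(G_t-F_t)\,dz.\label{EqCL}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{EqD}, $W(z-H-tE)W=D^{-1}(I-tDA)$, and $\|DA\|_\infty\le2\delta<1$. The Neumann series gives the formula for $G_t$, uniformly in $z$. The same argument applies to $F_t$, since $\|DA_0\|_\infty\le2\delta'<1$.

In particular, no eigenvalue of $\Sigma+tE$ equals $\lambda_j\pm1/2$. By the min-max principle, the ordered eigenvalues are continuous in $t$. Hence, as at $t=0$, the $j$-th eigenvalue is the only one between these two points. The same holds for $\Sigma+tE_0=P(\Sigma+tE)P+Q(\Sigma+tE)Q$. (If $\dim\mathcal H=\infty$, both operators are positive and compact, and the remaining spectral point $0$ lies below $\lambda_j-1/2$.) Now $(H+tE_0)u=tau$ and $|ta|<1/2$, so the eigenvalue of $H+tE_0$ inside the circle is $ta$, with eigenprojection $P$. The spectral theorem and Cauchy's formula therefore give, for $m=0,1$,
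\[
\cint z^mG_t\,dz=(\lambda(t)-\lambda_j)^mP(t),\qquad \cint z^mF_t\,dz=(ta)^mP .
\]
Subtracting, and taking the trace if $m=1$, we get \eqref{EqCP} and \eqref{EqCL}. The trace may be taken under the integral because $G_t-F_t=tG_tE_1F_t$ and $E_1$ has rank at most two.

Finally, $W(DA)^nDW=G_0(EG_0)^n$ and $G_0=-\sum_{k\ge0}z^{k-1}R_j^{(k)}$. The coefficient of $z^{-1}$ in $G_0(EG_0)^n$ is thus \eqref{EqDefP}, and integrating \eqref{EqNeumann} term by term gives the series for $P(t)$.
\end{proof}

The last lemma bounds the tail of a product of geometric series.

\begin{lemma}\label{LemTail}
For integers $m\ge1$ and $q\ge0$,
\[
\sum_{\substack{k_0,\dots,k_m\ge0\\k_0+\dots+k_m\ge q}}(2\delta)^{k_0}(2\delta')^{k_1+\dots+k_m}\le\frac{2^m(4\delta')^q}{(1-2\delta)^{m+1}} .
\]
\end{lemma}

\begin{proof}
A multi-index of degree at least $q$ is the sum of one of degree $q$ and another multi-index. So the left-hand side is at most the sum over degree $q$ times the sum over all degrees. By \eqref{EqDelta}, a term of degree $q$ is at most $(4\delta')^q2^{-(k_1+\dots+k_m)}$. Summing over $k_1,\dots,k_m$ bounds the first factor by $2^m(4\delta')^q$. The second factor is at most $(1-2\delta)^{-m-1}$.
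\end{proof}

\subsection{Proof of Theorem \ref{ThmP}}
Insert the resolvent identity $G_t-F_t=tG_tE_1F_t$ and the series \eqref{EqNeumann} into \eqref{EqCP}. This gives $P(t)-P=\sum_{k,l\ge0}t^{k+l+1}X_{kl}$ with
\[
X_{kl}=\cint W(DA)^k\,(DA_1D)\,(A_0D)^lW\,dz .
\]
By Lemma \ref{LemD} and the Cauchy--Schwarz inequality,
\begin{equation}\label{EqX}
\|X_{kl}\|_2\le\tfrac12(2\delta)^k(2\delta')^l\,\M\|DA_1D\|_2\le\sqrt{8/3}\;\beta\,(2\delta)^k(2\delta')^l .
\end{equation}
Comparing powers of $t$, we find $P_j^{(n)}=\sum_{k+l=n-1}X_{kl}$ for $n\ge1$. Since $P(1)=\hat P_j$, Lemma \ref{LemTail} with $m=1$ yields
\[
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_2\le\sum_{k+l\ge p-1}\|X_{kl}\|_2\le\sqrt{32/3}\;\beta\,\frac{(4\delta')^{p-1}}{(1-2\delta)^2}.
\]
As $\sqrt{32/3}<4$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{ThmL}}
Applying the resolvent identity twice gives
\[
G_t-F_t=tF_tE_1F_t+t^2F_tE_1G_tE_1F_t .
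\]
The first term has trace zero, because $F_t$ is block diagonal and $E_1$ is off-diagonal. Hence \eqref{EqCL} and \eqref{EqNeumann} give $\lambda(t)-\lambda_j-ta=\sum_{k,l,l'\ge0}t^{k+l+l'+2}x_{kll'}$ with
\[
x_{kll'}=\cint z\tr\big(W(DA_0)^l\,(DA_1)\,(DA)^kD\,(A_1D)\,(A_0D)^{l'}W\big)\,dz .
\]
Bound $DA_1$ and $A_1D$ in Hilbert--Schmidt norm and all other factors in operator norm. Since $|z|\|D\|_\infty\le1$, Lemma \ref{LemD} gives
\begin{equation}\label{Eqx}
|x_{kll'}|\le\tfrac83\,\beta^2(2\delta)^k(2\delta')^{l+l'} .
\end{equation}

It remains to identify the coefficients. The integrand of $X_{kl}$ has rank at most two, so \eqref{EqX} also holds in trace norm, with an extra factor $\sqrt2$. We may thus insert the series for $P(t)$ into $\lambda(t)-\lambda_j=\tr(P(t)(H+tE))$, and \eqref{EqDefL} shows that $\lambda(t)=\sum_{n\ge0}t^n\lambda_j^{(n)}$. Therefore $\lambda_j^{(n)}=\sum_{k+l+l'=n-2}x_{kll'}$ for $n\ge2$. Since $\lambda(1)=\hat\lambda_j$, Lemma \ref{LemTail} with $m=2$ yields
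\[
\Big|\hat\lambda_j-\sum_{n=0}^{p-1}\lambda_j^{(n)}\Big|\le\sum_{k+l+l'\ge p-2}|x_{kll'}|\le\frac{32}{3}\,\beta^2\frac{(4\delta')^{p-2}}{(1-2\delta)^3}.
\]
As $32/3<12$, the theorem follows.\qed

\subsection{Proof of Corollary \ref{CorSeries}}
Put $t=1$ in the series for $P(t)$ and $\lambda(t)$. The convergence is absolute because the bounds \eqref{EqX} and \eqref{Eqx} are summable.\qed

\appendix
\section{Appendix: the optimal eigenvalue bound}
By allowing complex $t$, one can improve Theorem \ref{ThmL}. The argument combines the Feshbach--Schur reduction (see \cite{DSS21}) with the coefficient method of Rogosinski \cite{R43} and Clunie \cite{C59}.

\begin{proposition}\label{PropSharp}
If $\delta_j<1/2$, then for all $p\ge2$,
\[
\Big|\hat\lambda_j-\sum_{n=0}^{p-1}\lambda_j^{(n)}\Big|\le\|P_jE|R_j|^{1/2}\|_2^2\,\frac{(2\delta_j)^{p-2}}{1-2\delta_j}.
\]
\end{proposition}

\begin{proof}
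We keep the notation of Section \ref{SecProof} and may assume that $\delta>0$. By Corollary \ref{CorSeries}, it suffices to show that $|\lambda_j^{(n+2)}|\le\beta^2(2\delta)^n$ for $n\ge0$.

For complex $t$ with $|t|<1/(2\delta)$, the series \eqref{EqNeumann} still converge. So $P(t):=\sum_{n\ge0}t^nP_j^{(n)}$ is the Riesz projection of $H+tE$ for the part of its spectrum inside the circle. By the trace norm version of \eqref{EqX}, $\tr P(t)$ is holomorphic. It equals one on $[0,1]$, and hence on the whole disc. Thus $P(t)$ has rank one, and
\[
\nu(t)=\tr\big(P(t)(H+tE)\big)=\sum_{n\ge1}t^n\lambda_j^{(n)}
\]
is an eigenvalue of $H+tE$ with $|\nu(t)|<1/2$.

Write a corresponding eigenvector as $W(\alpha u+y)$ with $y\perp u$, and put
\[
J=WHW=\sum_{k\ne j}\sign(\mu_k)P_k,\qquad K(t)=\nu(t)R-tJAQ .
\]
Then $K$ is holomorphic, $K(0)=0$ and $\|K(t)\|_\infty<1$. The eigenvalue equation reads $(J+tA-\nu(t)W^2)(\alpha u+y)=0$. Applying $J$ and $P$ to it gives
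\[
(I-K(t))y=-t\alpha Jb,\qquad \alpha\nu(t)=t\alpha a+t\langle b,y\rangle .
\]
The first equation forces $\alpha\ne0$, and so
\[
\nu(t)=ta-t^2\langle b,f(t)\rangle,\qquad f(t)=(I-K(t))^{-1}Jb=\sum_{k\ge0}t^kf_k .
\]
Here $f_0=Jb$ and $f=f_0+Kf$. Since $K(0)=0$, the vectors $f_1,\dots,f_n$ are also the Taylor coefficients of orders $1,\dots,n$ of $K(t)\sum_{k<n}t^kf_k$. Parseval's identity on $|t|=r<1/(2\delta)$ now gives
\[
\sum_{k=1}^nr^{2k}\|f_k\|^2\le\sum_{k=0}^{n-1}r^{2k}\|f_k\|^2,
\]
that is, $r^n\|f_n\|\le\|f_0\|=\beta$. Letting $r\uparrow1/(2\delta)$, we obtain $|\lambda_j^{(n+2)}|=|\langle b,f_n\rangle|\le\beta^2(2\delta)^n$.
\end{proof}

\begin{remark}
The dependence on $p$ and $\delta_j$ cannot be improved. Take $j=1$, $0<s<1/2$ and
\[
\Sigma=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad E=\begin{pmatrix}-s&\epsilon\\ \epsilon&s\end{pmatrix},
\]
so that $\beta=\epsilon$ and $\delta=(s^2+\epsilon^2)^{1/2}$. As $\epsilon\downarrow0$, we have $\nu(t)=-ts+t^2\epsilon^2/(1-2ts)+O(\epsilon^4)$ uniformly for $|t|\le1$. The remainder is therefore $\epsilon^2(2s)^{p-2}/(1-2s)+O(\epsilon^4)$, and the ratio of the two sides in Proposition \ref{PropSharp} tends to one.
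\end{remark}

\end{document}
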